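# The bipolaron potential in closed form, from weak coupling through the resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heavy impurities in a Bose–Einstein condensate attract each other by deforming it. Jager and Barnett computed this attraction numerically from the Gross–Pitaevskii functional, and analytic treatments of that functional at strong coupling have been limited to distant impurities. We solve the problem when the impurity–boson range is small compared with the healing length. The mediated potential is an explicit function of the root of a cubic equation. We prove an error bound that is uniform from weak attraction through the first resonance and holds at all separations large compared with the range. At resonance there is an inverse-square regime whose strength is set by the boson–boson repulsion. We derive the resulting low-density bipolaron spectrum and the number of its levels.

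## I. Introduction

An impurity in a condensate deforms the gas around it and becomes a Bose polaron [1]. When two such deformations overlap, the impurities attract and may bind into a bipolaron [2,3]. Feshbach resonances make strong coupling accessible with cold atoms, and bipolarons have recently been considered as a source of low-lying features in impurity spectra [4].

For heavy impurities the central quantity is the mediated potential, which has the Yukawa form at weak coupling. Theories built on noninteracting phonons go further and give either a pole at finite separation [5,6] or the inverse-square attraction of one bound boson [3,7]. Jager and Barnett [6] retained the boson–boson repulsion by minimizing the Gross–Pitaevskii (GP) functional numerically. They found a potential that stays finite across the resonance and computed the bipolaron energy from it.

The one-dimensional version of this problem is solvable [8], but in three dimensions only parts of the answer are known. Drescher, Salmhofer and Enss [9] found Yukawa and inverse-square regions numerically and attributed the latter to one bound boson. Massignan, Yegovtsev and Gurarie [10] solved the one-impurity problem by matched asymptotics. The length $\ell$ and the one-impurity version of the cubic equation used below are theirs. Yegovtsev and Gurarie [11] superposed two such solutions to obtain the Yukawa tail at resonance. They left open the case of smaller separations, where superposition fails.

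Here we solve that case and recover the known regimes from the same formula. We first define the model and recall its linearization. We then derive two exact identities, one for the force and one for the amplitude of the dressing clouds, and obtain the potential from them. Finally we treat separations comparable to the range and determine the bipolaron spectrum. The estimates are proved in the Appendices.

## II. The model

We use the model of Ref. [6], with $\hbar=1$. Two impurities of mass $M$ sit at $z=-R/2$ and $z=R/2$, and $r_1,r_2$ are the distances from them. Let $E(R)$ be the minimum of

$$
\int d^3r\left\{\frac{|\nabla\phi|^2}{2m_r}+\frac g2\left(|\phi|^2-n_0\right)^2+[V(r_1)+V(r_2)]\,|\phi|^2\right\}, \tag{1}
$$

where $m_r$ is the impurity–boson reduced mass, $n_0$ the density and $g=4\pi a_{\rm BB}/m_r>0$. The mediated potential is $V_{\rm BP}(R)=E(R)-E(\infty)$. In the Born–Oppenheimer approximation, the s-wave bipolaron energies $E_1<E_2<\dots<0$ solve

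$$
-\frac1M U''+V_{\rm BP}U=E_jU,\qquad U(0)=0. \tag{2}
$$

We assume that $w=-2m_rV$ is nonnegative, bounded, integrable, radial and nonincreasing, and write $w_i=w(r_i)$. Let $\xi=(2m_rgn_0)^{-1/2}$ and $\kappa=\sqrt2/\xi$. With $\phi=\sqrt{n_0}\,\psi$, the energy is $n_0/2m_r$ times

$$
F[\psi]=\int\left\{|\nabla\psi|^2+P(\psi)-(w_1+w_2)|\psi|^2\right\},\qquad P=\frac{\kappa^2}4\left(|\psi|^2-1\right)^2. \tag{3}
$$

Its minimum over $\psi=1+u$ with $u\in H^1(\mathbb R^3)$ is denoted $F(R)$.

Replacing $\psi$ by $\max(|\psi|,1)$ does not raise $F$, so we may take $u\ge0$. On this set $F$ is weakly lower semicontinuous, coercive in $H^1$ uniformly in $R$, and strictly convex in $\psi^2$. There is therefore a unique such minimizer, and it is even in $z$. By elliptic regularity $u$ is bounded and lies in $H^2\cap C^1$. The GP equation reads

$$
u=\frac1{4\pi}\,Y*\left[(w_1+w_2)\psi-\kappa^2N(u)\right],\qquad Y(r)=\frac{e^{-\kappa r}}r,\qquad N(u)=\frac{3u^2+u^3}2. \tag{4}
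$$

To follow the resonance, we consider wells of range $L$ and fixed shape $W$,

$$
w=\lambda w_*,\qquad w_*(r)=L^{-2}W(r/L),\qquad W(x)\le{\rm const}\cdot e^{-x}, \tag{5}
$$

where $w_*$ is at the threshold of its first bound state. This includes the Gaussian of Ref. [6] and the square well. The impurity–boson scattering length $a$ is negative for $\lambda<1$, infinite at $\lambda=1$ and positive just above.

Let $\chi_*$ solve $-\nabla^2\chi_*=w_*\chi_*$ with $r\chi_*\to1$ at infinity. Following Ref. [10], define

$$
\frac1\ell=\frac1{4\pi}\int\chi_*^4\,d^3r,\qquad b=(\xi^2\ell)^{1/3}. \tag{6}
$$

The ratio $\ell/L$ depends only on $W$.

## III. Linearized theory

Drop $N(u)$ and take the range to zero. Then $u=q\,[Y(r_1)+Y(r_2)]$, and the boundary condition $\psi\simeq q\,(1/r_1-1/a)$ gives

$$
[\alpha-Y(R)]\,q=1,\qquad \alpha=\kappa-\frac1a. \tag{7}
$$

The corresponding potential is that of the extended Fröhlich model [5,6],

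$$
V_{\rm lin}(R)=-\frac{4\pi n_0}{m_r}\left[\frac1{\alpha-Y(R)}-\frac1\alpha\right]. \tag{8}
$$

It has a pole at $Y(R)=\alpha$, where nothing limits the amplitude $q$. We show next that the boson–boson repulsion adds a single term to Eq. (7), which removes the pole.

## IV. Main methodology and results

The first exact identity expresses the force through the field on the midplane $\Pi=\{z=0\}$, as is done in the Poisson–Boltzmann theory of colloids [12]. Using the minimizer at one separation as a trial state at another shows that $F(R)$ is Lipschitz. It also shows that, almost everywhere,

$$
F'(R)=-\int_{z>0}(w_2-w_1)\,\partial_z\psi^2 .
$$

The GP equation implies

$$
(w_1+w_2)\,\partial_z\psi^2=\partial_z\left(|\nabla\psi|^2+P\right)-2\nabla\cdot(\partial_z\psi\,\nabla\psi).
$$

Since $\partial_z\psi=0$ on $\Pi$, we obtain

$$
F'(R)=\int_\Pi\left(|\nabla\psi|^2+P\right)+2\int_{z>0}w_1\,\partial_z\psi^2. \tag{9}
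$$

The last term involves only the far tail of the first well.

The second identity replaces the zero-range boundary condition. Let $\chi$ be the zero-energy solution for the first well, normalized as $\chi\simeq1/r_1-1/a$. Then $\chi+1/a=(4\pi r)^{-1}*(w_1\chi)$, and $\sigma=w_1\chi/4\pi$ has unit integral. Define

$$
Q=\frac1{4\pi}\int w_1\psi,\qquad h=\psi-\frac1{4\pi r}*(w_1\psi).
$$

Symmetry of the Coulomb kernel gives

$$
\int\sigma h=\int\sigma\psi-\frac1{4\pi}\int w_1\psi\left(\chi+\frac1a\right)=-\frac Qa. \tag{10}
$$

Appendix B evaluates both identities. Equation (10) reduces to a cubic equation for $Q$, and Eq. (9) to the Yukawa force between two charges $Q$. To state the outcome, let $q(t)$ be the unique positive root of

$$
\frac{q^3}{b^3}+(\alpha-t)\,q=1. \tag{11}
$$

Since $t=\alpha+q^2/b^3-1/q$, the root increases with $t$, and

$$
\Phi(t):=\int_0^tq(t')^2\,dt'=q(t)-q(0)+\frac{q(t)^4-q(0)^4}{2b^3}. \tag{12}
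$$

For $L<\xi$, and with $x_+=\max(x,0)$, the small parameter is

$$
\eta=\left(\frac L\xi\right)^{1/3}+\left(\frac LR\right)^{1/2}+\left[\left(\frac La\right)_{+}\ln\frac\xi L\right]^{1/2}. \tag{13}
$$

Its last term vanishes on the whole attractive side and at resonance.

**Theorem 1.** *For the wells (5) there are constants $\lambda_0>1$, $\eta_0>0$ and $C$, depending only on $W$, with the following property. If $0<\lambda\le\lambda_0$ and $\eta\le\eta_0$, then*

$$
V_{\rm BP}(R)=-\frac{4\pi n_0}{m_r}\;\Phi\!\left(\theta\,\frac{e^{-\sqrt2R/\xi}}R\right)\qquad\text{for some }\theta\text{ with }|\theta-1|\le C\eta. \tag{14}
$$

No relation between $R$, $a$ and $b$ is assumed, and $R/\xi$ may be arbitrarily large. To leading order the well enters only through $a$ and $\ell$.

Differentiating Eq. (11) gives $tq'/q\le(1+\alpha_+b)/2$, so $\Phi(\theta t)/\Phi(t)$ lies between $1$ and $\theta^{2+\alpha_+b}$. Whenever $\alpha_+b$ is bounded, and in particular at resonance, setting $\theta=1$ therefore gives $V_{\rm BP}$ with relative error $O(\eta)$, including its exponential tail.

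The earlier formulas are limits of Eq. (14):

- Where $q\ll b$, the cubic term drops out and Eq. (8) follows. This includes the weak-coupling Yukawa potential and the shifted Newtonian potential of Refs. [5,9].
- At resonance with $R\gg b$, one has $q\simeq b$ and $V_{\rm BP}\simeq-4\pi n_0b^2Y(R)/m_r$. This is the result of Ref. [11].

At the pole of Eq. (8) the root is simply $q=b$, and a new regime lies at smaller separations. Let $n_0\to0$ at fixed $R$, $a_{\rm BB}$ and $\lambda\le1$. Then $n_0b^3=\ell/8\pi a_{\rm BB}$ stays fixed and $q(t)^2/b^3\to(t+1/a)_+$. Hence

$$
V_{\rm BP}(R)\to-\frac{\ell}{4m_ra_{\rm BB}}\left(\frac\theta R+\frac1a\right)_+^2,\qquad \theta=1+O\big(\sqrt{L/R}\big). \tag{15}
$$

At resonance this is an inverse-square law. At finite density, Eq. (14) gives the same law for $L\ll R\ll b$.

One bound boson would instead give $-\Omega^2/2m_rR^2$ with $\Omega=e^{-\Omega}\approx0.567$ [9,13]. Equation (15) differs from this by the factor $\ell/2\Omega^2a_{\rm BB}$. The reason is that about $n_0q^2R\sim\ell/a_{\rm BB}$ bosons lie within a distance $R$ of the pair. The numerics of Ref. [9] used a range equal to $a_{\rm BB}$, where the two laws have comparable strength.

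The next result covers the remaining separations $R\lesssim L$. Define

$$
e(R)=\inf_{f\in H^1}\int\left\{|\nabla f|^2+\tfrac14f^4-(w_1+w_2)f^2\right\},\qquad V_{\rm cl}(R)=\frac{e(R)-e(\infty)}{32\pi m_ra_{\rm BB}}. \tag{16}
$$

This describes a cluster of bosons held by the two impurities at zero chemical potential. It does not depend on $n_0$.

**Theorem 2.** *Let $w(r)=L^{-2}W(r/L)$ be any well allowed in Sec. II, of any depth and not necessarily decaying exponentially. Then $V_{\rm BP}$ is finite, nonpositive and nondecreasing on $R\ge0$. For $\xi\ge L$,*

$$
\sup_{R\ge0}|V_{\rm BP}(R)-V_{\rm cl}(R)|\le\frac C{m_ra_{\rm BB}\,\xi}, \tag{17}
$$

*where $C$ depends only on $W$.*

The proof is in Appendix C. In particular, the limit in Eq. (15) exists and equals $V_{\rm cl}$.

By monotonicity, the bipolaron energy tends to $V_{\rm BP}(0)$ as $M\to\infty$. At resonance, scaling in Eq. (16) gives

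$$
V_{\rm BP}(0)=-\frac{c_W}{m_ra_{\rm BB}L}\,[1+O(L/\xi)],
$$

where $c_W>0$ by Eq. (15) and monotonicity. Ref. [6] observed that the binding grows as the effective range shrinks. We now see that it grows as the inverse of the range.

We turn to finite $M$ and set $\gamma=M\ell/4m_ra_{\rm BB}$.

**Theorem 3.** *Take a well (5) at resonance, and let $n_0\to0$ with the other parameters fixed.*

*(i) If $\gamma>1/4$, Eq. (2) with the potential $V_{\rm cl}$ has infinitely many levels $E_j^{\rm cl}<0$, and*

$$
\lim_{j\to\infty}\frac{E^{\rm cl}_{j+1}}{E_j^{\rm cl}}=\exp\left(-\frac{2\pi}{\sqrt{\gamma-1/4}}\right). \tag{18}
$$

*For each $j$, the bipolaron level $E_j$ exists at sufficiently low density and obeys $|E_j-E_j^{\rm cl}|\le C/(m_ra_{\rm BB}\xi)$.*

*(ii) For every $\gamma>0$, the number of s-wave bipolaron levels is*

$$
\mathcal N=2\sqrt{\frac\gamma{\pi\kappa b}}\;[1+o(1)]\;\propto\;n_0^{-1/12}. \tag{19}
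$$

The proof is in Appendix D. The series (18) resembles an Efimov spectrum, but its scale factor can be tuned through $a_{\rm BB}$.

The result also constrains the binding threshold. The energy $e(R)$ is continuous in $\lambda$, uniformly in $R$ (Appendix C), so each level $E^{\rm cl}_j$ survives at some $\lambda<1$. For $\gamma>1/4$, the value of $|a|$ needed for binding therefore stays bounded as $n_0\to0$. The Yukawa criterion quoted in Ref. [6] would make it diverge as $n_0^{-1/4}$.

## V. Conclusion

We have obtained the GP potential between two short-range impurities in closed form, with a uniform error bound from weak coupling through the resonance. It connects the known long-distance results to a collective inverse-square attraction. At low density it yields a density-independent series of bipolaron levels.

The theorems concern the model (1)–(2). We expect the mean-field description of the inverse-square regime to require $\ell\gg a_{\rm BB}$. We have not estimated nonadiabatic effects, the induced mass [11], direct impurity interactions or the fluctuation force at $R\gg\xi$ [14]. Theorem 1 is asymptotic, and its constants are not computed. It does not cover ranges comparable to $\xi$, power-law tails or wells far beyond the resonance.

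## Appendix A: Two-body and convolution estimates

In the Appendices we set $L=1$ and write $A\lesssim B$ for $A\le CB$, with $C$ depending only on $W$. In Appendices A and B we take $\eta_0$ small, so that $\kappa\le1/16$ and $R\ge4$. We use

$$
\omega=\frac1{1+r},\qquad Z=e^{-\kappa r}\omega,\qquad D=\kappa+\frac1r,\qquad \Lambda=\ln\big(2+\min(r,1/\kappa)\big).
$$

Note that $|\nabla Y|=DY$. A subscript $i$ means evaluation at $r_i$.

*Two-body problem.* We use the standard Birman–Schwinger description of a threshold [15]. The operator $Tf=(4\pi r)^{-1}*(w_*f)$ is compact, self-adjoint and nonnegative on $L^2(w_*d^3r)$, whose norm and inner product we write as $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. By the Cauchy–Schwarz inequality,

$$
|Tf|\lesssim\|f\|\,\omega. \tag{A1}
$$

The top eigenvalue of $T$ is $1$. It is simple because the kernel is positive, and its eigenfunction is $\chi_*$, with $\langle1,\chi_*\rangle=4\pi$. For $\lambda_0$ close to $1$, the inverse $(1-\lambda T)^{-1}$ is thus bounded on $\chi_*^\perp$, uniformly for $0<\lambda\le\lambda_0$.

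For $\lambda\ne1$, the scattering solution and the scattering length are

$$
\zeta=(1-\lambda T)^{-1}1=\frac{4\pi\chi_*}{(1-\lambda)\|\chi_*\|^2}+\zeta_\perp,\qquad -4\pi a=\lambda\langle1,\zeta\rangle.
$$

Here $\langle1,\zeta_\perp\rangle\ge0$, and $\zeta_\perp$ is uniformly bounded by (A1). Hence $|\langle1,\zeta\rangle|$ is comparable to $1/|1-\lambda|$. Since $\lambda\chi=4\pi\zeta/\langle1,\zeta\rangle$, we get

$$
\sup|\lambda\chi-\chi_*|\lesssim|1-\lambda|\lesssim\frac1{|a|},\qquad |\sigma|\lesssim w_*. \tag{A2}
$$

This also holds at $\lambda=1$, where $\chi=\chi_*$.

*Localized sources.* If $|f|\lesssim e^{-r/2}$, then

$$
|Y*f|\lesssim Z,\qquad \left|\nabla^k\Big(Y*f-Y\!\int\! f\Big)\right|\lesssim D^{k+1}Y\quad(r\ge1,\ k=0,1). \tag{A3}
$$

Indeed, for $|\mathbf y|\le r/2$ the mean value theorem gives $|\nabla^kY(\mathbf r-\mathbf y)-\nabla^kY(\mathbf r)|\lesssim|\mathbf y|e^{\kappa|\mathbf y|}D^{k+1}Y$. The region $|\mathbf y|>r/2$ contributes $O(e^{-r/8})$, which is smaller. For $r\le1$ the convolution is bounded.

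We also have

$$
Y*\sigma\gtrsim Z_1. \tag{A4}
$$

For $\lambda\le1$ this holds because $\sigma$ is a probability density with half its weight in a fixed ball. For $1<\lambda\le\lambda_0$ it follows from the case $\lambda=1$ by (A2) and (A3), after decreasing $\lambda_0$ if necessary.

*Nonlinear sources.* We claim that

$$
Y*Z^2\lesssim Z/\kappa,\qquad Y*Z^3\lesssim\Lambda Z, \tag{A5}
$$

and that for $r\ge1$, replacing $Y$ by $|\nabla Y|$ on the left costs a factor $D$ on the right.

For $p=2,3$, the triangle inequality and Newton's theorem give

$$
Y*Z^p\le e^{-\kappa r}\int\frac{e^{-\kappa y}\,d^3y}{(1+y)^p\max(r,y)},
$$

which yields (A5). For the gradient, the kernel is at most $2D(r)Y(\mathbf r-\mathbf y)$, apart from its $|\mathbf r-\mathbf y|^{-2}$ part on $|\mathbf r-\mathbf y|<r/2$. That part contributes $O(e^{-3\kappa r/2}r^{1-p})$, which also obeys the claimed bound.

## Appendix B: Proof of Theorem 1

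*Step 1: the charge controls the field.* Let $S=\sup\psi$. Drop $N(u)\ge0$ from Eq. (4) and split the convolution at distance $r_0$. This gives

$$
S\le1+r_0^2S\sup w+2Q/r_0 .
$$

A small fixed $r_0$ yields $S\lesssim1+Q$. Since $\psi\ge1$, we also have $Q\gtrsim\lambda$, and so $\lambda S\lesssim Q$. With (A3),

$$
w_i\psi\lesssim Qe^{-r_i},\qquad 0\le u\lesssim Q(Z_1+Z_2). \tag{B1}
$$

Put $\epsilon=\kappa^2Q^2$ and $v=(\kappa^2/4\pi)\,Y*N(u)$. By (A5),

$$
0\le v\lesssim Q\sum_i\left(\sqrt\epsilon+\epsilon\Lambda_i\right)Z_i. \tag{B2}
$$

*Step 2: $\epsilon$ is small.* By Eq. (4),

$$
h=1+\frac1{4\pi}\left(Y-\frac1r\right)*(w_1\psi)+\frac1{4\pi}Y*(w_2\psi)-v. \tag{B3}
$$

Insert this in Eq. (10). In the second term use $Y-1/r=-\kappa+O(\kappa^2r)$. In the third, apply (A3) to the cross-correlation of $\sigma$ and $w_2\psi/4\pi Q$, each recentered at the origin. It has unit integral and is $O(e^{-r/2})$. The result is

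$$
B+[\alpha-\theta_0Y(R)]\,Q=1+O(\kappa^2Q),\qquad B=\frac{\kappa^2}{4\pi}\int(Y*\sigma)\,N(u), \tag{B4}
$$

with $\theta_0=1+O(\kappa+1/R)$.

By (A4) and Jensen's inequality, $B\gtrsim\kappa^2\big(\int w_*(r_1)u\big)^3$. Moreover $\int w_*(r_1)u=4\pi Q/\lambda-\int w_*$. So either $Q\lesssim1$, or

$$
\kappa^2Q^3\lesssim1+Q\left[(1/a)_++1/R+\kappa^2\right].
$$

In both cases

$$
\epsilon\lesssim\kappa^{2/3}+\frac1R+\left(\frac1a\right)_+\lesssim\eta^2. \tag{B5}
$$

The error term in (B4) is therefore $O(\eta)$. Since $B\ge0$, it also follows that

$$
Q/|a|\lesssim1+QY(R)\qquad\text{if }a<0. \tag{B6}
$$

*Step 3: the field near an impurity.* Center $T$, $\chi_*$ and $\omega$ at the first impurity. The second term of (B3) is bounded by $\kappa Q$, the functions $\Lambda_iZ_i$ are bounded, and $\|Z_2\|\lesssim1/R$. Hence $\|h\|\lesssim1+\eta Q$.

By definition $(1-\lambda T)\psi=h$, so the part of $\lambda\psi$ orthogonal to $\chi_*$ has norm $O(\|h\|)$. The relation $\langle1,\lambda\psi\rangle=4\pi Q$ fixes the parallel part. Thus

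$$
\|\lambda\psi-Q\chi_*\|\lesssim1+\eta Q.
$$

Consider the ball $r_1\le1/\eta$. On it $r_2\ge R/2$, $\kappa+1/R\lesssim\eta^2\lesssim\eta\omega$ and $\epsilon\Lambda_1\lesssim\eta$. Equations (B2) and (B3) then give $|h-1|\lesssim\eta Q\omega$. Now $u=h-1+T(\lambda\psi)$ and $Y*\sigma=T(\lambda\chi)+O(\kappa)$. With (A1) and (A2) we obtain, on this ball,

$$
u=Q\chi_*+O\big((1+\eta Q)\,\omega\big),\qquad Y*\sigma=\chi_*+O\big((\eta+|1-\lambda|)\,\omega\big). \tag{B7}
$$

*Step 4: the cubic equation.* The exterior of the ball contributes to $\int(Y*\sigma)u^3$ at most a constant times

$$
Q^3\int_{r_1>1/\eta}\left(Z_1^4+Z_1Z_2^3\right)\lesssim Q^3\left(\eta+\frac{\ln R}R\right)\lesssim\eta Q^3,
$$

by (A5). Its contribution to $\int\chi_*^4$ is $O(\eta)$. Inside the ball we use (B7) and $u\lesssim Q\omega$. The quadratic part of $N$ contributes $O(\epsilon\int Z^3)=O(\epsilon\ln(1/\kappa))$ to $B$. Since $\kappa^2/2\ell=b^{-3}$,

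$$
B=\frac{Q^3}{b^3}+O\left((\eta+|1-\lambda|)\,\kappa^2Q^3+\epsilon\ln\frac1\kappa\right).
$$

The inequality $x^2\le1+x^3$ with $x=\kappa^{2/3}Q$ gives $\epsilon\ln(1/\kappa)\lesssim\eta\,(1+\kappa^2Q^3)$. If $\lambda>1$, then $|1-\lambda|\lesssim1/a\lesssim\eta$. If $\lambda<1$, then (A2) and (B6) give

$$
|1-\lambda|\,\kappa^2Q^3\lesssim\epsilon Q/|a|\lesssim\eta\,[1+QY(R)].
$$

Thus (B4) becomes

$$
\theta_1\frac{Q^2}{b^3}-\frac{\theta_3}Q=\theta_2Y(R)-\alpha,\qquad \theta_k=1+O(\eta).
$$

The right side equals $q^2/b^3-1/q$ with $q=q(\theta_2Y(R))$. The left side increases with $Q$. For a suitable $C$, it exceeds the right side at $Q=(1+C\eta)q$ and falls below it at $Q=(1-C\eta)q$. Therefore

$$
Q=[1+O(\eta)]\;q\big(\theta_2Y(R)\big). \tag{B8}
$$

*Step 5: the force.* On $\Pi$ write $s=r_1=r_2\ge R/2$, so that the area element is $2\pi s\,ds$. Since $\Lambda(s)\lesssim\min(\sqrt s,\ln(1/\kappa))$, Eq. (B5) gives $\epsilon\Lambda(s)\lesssim\eta\sqrt{s/R}$.

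Let $u_0=Q(Y_1+Y_2)$. Equations (4), (A3) and (A5), with their gradient versions, give on $\Pi$

$$
|\nabla^k(u-u_0)|\lesssim\eta\,Q\sqrt{s/R}\;D(s)^kY(s),\qquad k=0,1.
$$

Define $\|f\|_\Pi^2=\int_\Pi(|\nabla f|^2+\kappa^2f^2)$. Then

$$
\|u-u_0\|_\Pi^2\lesssim\frac{\eta^2Q^2}R\int_{R/2}^\infty D(s)^2e^{-2\kappa s}\,ds\lesssim\eta^2Q^2|Y'(R)|,
$$

while direct integration gives

$$
\|u_0\|_\Pi^2=8\pi Q^2\int_{R/2}^\infty\left[Y'(s)^2\Big(1-\frac{R^2}{4s^2}\Big)+\kappa^2Y(s)^2\right]s\,ds=8\pi Q^2|Y'(R)|.
$$

The rest of $P$ is $\kappa^2(u^3+u^4/4)$. By (B1), its integral over $\Pi$ is $O\big((\sqrt\epsilon+\epsilon)Q^2|Y'(R)|\big)$.

For the last term of Eq. (9), note that both $u$ and its Laplacian are $O(Q)$, by (B1), (B5) and the GP equation. The interior gradient estimate gives $|\nabla u|\lesssim Q$. That term is thus $O(Q^2R^2e^{-R/2})$, which is $O(\eta Q^2|Y'(R)|)$. Altogether

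$$
F'(R)=8\pi Q^2|Y'(R)|\,[1+O(\eta)]. \tag{B9}
$$

*Step 6: integration.* The parameter $\eta$ decreases with $R$, and $q$ is increasing. With $\theta_\pm=1\pm C\eta(R)$, Eqs. (B8) and (B9) therefore give, at almost every separation beyond $R$,

$$
\theta_-\,q(\theta_-Y)^2\,|Y'|\le\frac{F'}{8\pi}\le\theta_+\,q(\theta_+Y)^2\,|Y'|.
$$

Integrating from $R$ to infinity yields

$$
\Phi(\theta_-Y(R))\le\frac{F(\infty)-F(R)}{8\pi}\le\Phi(\theta_+Y(R)).
$$

Equation (14) follows from the continuity of $\Phi$. ∎

## Appendix C: Proof of Theorem 2

*Monotonicity.* We use two-point rearrangement [16]. The conclusion is a nonlinear analogue of the Lieb–Simon theorem for one-electron molecules [17].

Keep the first impurity fixed and move the second toward it, from distance $R$ to $R'<R$. Consider the plane that exchanges its old and new positions. At each pair of mirror points, put the larger value of $\psi$ on the side of the first impurity and the smaller value on the other side.

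This leaves $\int(|\nabla\psi|^2+P)$ unchanged. Both the fixed well and the moved well are larger on the side that receives the larger value. Hence neither integral $\int w_i\psi^2$ decreases, and $F(R')\le F(R)$. Since also $F(R)\le F[1]\le0$, the limit $F(\infty)$ exists and $V_{\rm BP}\le0$.

*Low density.* For $0\le f\in H^1$, take $\psi=\max(f/\kappa,1)$. Term by term, $\kappa^2F[\psi]$ is at most the functional in Eq. (16). Thus $\kappa^2F(R)\le e(R)$.

Conversely, put $f=\kappa u$ for the minimizer. Then

$$
\kappa^2F(R)=\int\left\{|\nabla f|^2+\kappa^2f^2+\kappa f^3+\tfrac14f^4-(w_1+w_2)(\kappa+f)^2\right\}.
$$

This is nonpositive, so Hölder's inequality gives $\int f^4\lesssim1$. Dropping the two positive terms that contain $\kappa$ leaves $\kappa^2F(R)\ge e(R)-C\kappa$.

Both bounds are uniform in $R$, so $e$ is also monotone and has a limit. Since $E=\kappa^2F/32\pi m_ra_{\rm BB}$, Eq. (17) follows. ∎

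The same Hölder estimate restricts the infimum in Eq. (16) to $\int f^4\lesssim1$. Hence $e(R)$ is Lipschitz in $\lambda\le\lambda_0$, uniformly in $R$.

## Appendix D: Proof of Theorem 3

Constants here may also depend on $\gamma$.

*(i)* The bound on $E_j-E_j^{\rm cl}$ follows from Eq. (17) and the min–max principle. It remains to analyze $V_{\rm cl}$.

Write the energy as $-k^2/M$, and set $x=\ln R$, $U=\sqrt R\,y(x)$ and $s_0=\sqrt{\gamma-1/4}$. By Eq. (15),

$$
y''+\left[s_0^2+p(x)-k^2e^{2x}\right]y=0,\qquad p(x)=O(e^{-x/2})\quad(x\ge0).
$$

The Prüfer angle, defined by $\tan\vartheta=s_0y/y'$, obeys

$$
\vartheta'=s_0+\frac{p-k^2e^{2x}}{s_0}\sin^2\vartheta .
$$

Fix a large $\tau$, and compare the regular and decaying solutions at $x=-\ln k-\tau$ as $k\to0$.

For the solution regular at $R=0$, integration from $x=0$ and dominated convergence give

$$
\vartheta=-s_0(\ln k+\tau)+c_1+O(e^{-2\tau})+o(1).
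$$

To the right of the matching point, $p$ tends to zero uniformly. The angle of the decaying solution therefore tends to that of the Bessel function $K_{is_0}(ke^x)$, which is $-s_0\tau+c_2+O(e^{-2\tau})$.

An eigenvalue occurs when the two angles differ by a multiple of $\pi$. By the oscillation theorem, consecutive multiples belong to consecutive levels. There are thus infinitely many levels, and

$$
-s_0\ln k_j=j\pi+c+O(e^{-2\tau})+o(1).
$$

Since $\tau$ is arbitrary, Eq. (18) follows.

*(ii)* The number $\mathcal N$ equals the number of nodes of the regular zero-energy solution. Note that $4\pi n_0M/m_r=2\gamma/b^3$ and that $\kappa b\to0$.

Set $X=\kappa R$. On a fixed interval $0<X_0\le X\le X_1$, we have $\eta\to0$ and $q/b\to1$. Theorem 1 then gives, uniformly,

$$
\frac{M|V_{\rm BP}|}{\kappa^2}=\frac{2\gamma}{\kappa b}\,\frac{e^{-X}}X\,[1+o(1)].
$$

By Sturm comparison on short subintervals, the number of nodes in this interval is

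$$
\frac{1+o(1)}\pi\sqrt{\frac{2\gamma}{\kappa b}}\int_{X_0}^{X_1}\frac{e^{-X/2}}{\sqrt X}\,dX. \tag{D1}
$$

For the two outer intervals we use the Calogero–Cohn bound [18]: a nonpositive, nondecreasing potential on a half-line has at most $(2/\pi)\int\sqrt{M|V|}\,dR$ Dirichlet bound states. By Theorem 2, it applies to the restriction of $V_{\rm BP}$ to either interval. By Sturm separation, it bounds the number of nodes there up to one.

Equation (11) gives $q^2\lesssim b^2+b^3t$. Theorem 1 at large $R$ and Eq. (17) at bounded $R$ therefore yield $M|V_{\rm BP}|\lesssim Y/b+Z^2$ everywhere. For $X_1\ge1$, the number of nodes in the outer intervals is thus at most a constant times

$$
(\kappa b)^{-1/2}\left(\sqrt{X_0}+e^{-X_1/2}\right)+\ln(1/\kappa).
$$

The logarithm is negligible because $(\kappa b)^{-1/2}$ is of order $\kappa^{-1/6}$. Let $\kappa\to0$, and then $X_0\to0$ and $X_1\to\infty$. The integral in (D1) tends to $\sqrt{2\pi}$, which gives Eq. (19). ∎
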